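\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\codim}{\operatorname{codim}}

\title{A Polylogarithmic Bound for Atypical Special Subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $(\mathbb{V},Q)$ be a polarized integral variation of Hodge structure on a smooth quasi-projective complex variety $S$. The Zilber-Pink conjecture predicts that $S$ has finitely many maximal atypical special subvarieties. We prove that those defined by a Hodge tensor $t$ of order at most $r$ with $Q(t,t)\le q$ have total degree $O((r+\log q)^{\kappa})$, for an explicit $\kappa$. Nothing is assumed about the Mumford-Tate group, the dimension of the subvarieties, or fields of definition. This improves the bound $O(q^{\ep})$ obtained by Urbanik for isolated points when the adjoint Mumford-Tate group is simple, and proves a conjecture of Grimm and Monnee without the simplicity hypothesis.
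\end{abstract}

\tableofcontents

\subsection{Conventions}

As in \cite{U}, the Mumford-Tate group $\bM_h$ of a Hodge structure $h$ means the smallest $\Q$-group through which the restriction of $h$ to the circle $\mathbb{U}$ factors. It is connected and reductive. Polarizations are normalized so that the \emph{Hodge form} $Q(h(i)v,v')$ is positive definite. Subvarieties are closed. The logarithmic height of $y\in\Q^m$ is that of the projective point $[1:y]$.

\section{Introduction}

\subsection{General Background}

Let $S$ be a smooth irreducible complex variety, locally closed in a projective space $\mathbb{P}$, and let $(\mathbb{V},Q)$ be a polarized integral variation of Hodge structure on $S$. Write $u:\widetilde S\to S$ for the universal cover, $V$ for the lattice of flat sections of $u^*\mathbb{V}$, $(\bG,D)$ for the generic Hodge datum, and $\psi:\widetilde S\to D$ for the period map.

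A \emph{lift} of an irreducible subvariety $Z\subset S$ is an irreducible analytic component $\widetilde Z$ of $u^{-1}(Z)$. A very general $h\in\psi(\widetilde Z)$ gives the Hodge datum $(\bG_Z,D_Z)=(\bM_h,\bM_h(\R)\cdot h)$ of $Z$, which is well defined up to monodromy. The \emph{defect} of $Z$ is
\[ \delta(Z)=\dim D_Z-\dim Z . \]
The locus in $S$ where some flat translate of a given rational tensor is Hodge is algebraic \cite{CDK}, and the irreducible components of such loci are the \emph{special subvarieties}. There are countably many of them, and each irreducible subvariety lies in a special one with the same Hodge datum.

\begin{defn}
A special subvariety $Z$ is \emph{atypical} if $\delta(Z)<\delta(S)$. The set of atypical special subvarieties which are maximal for inclusion is denoted $\mathcal{A}$.
\end{defn}

\begin{conj}[Zilber-Pink, cf. {\cite[Conj. 2.5]{BKU}}]
\label{ZP}
The set $\mathcal{A}$ is finite.
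\end{conj}

\subsection{Period Domains of Definition}

We order the elements of $\mathcal{A}$ by the size of the tensors that cut them out, following Urbanik \cite{U}.

\begin{defn}
A \emph{period subdomain} is an orbit $D'=\bM(\R)\cdot h$, where $h\in D$ and $\bM=\bM_h$. It has \emph{complexity at most $(r,q)$} if $\bM$ is the identity component of the stabilizer in $\bG$ of some $t\in\bigoplus_{a\le r}V^{\otimes a}$ with $Q(t,t)\le q$. An irreducible subvariety $Z\subset S$ \emph{lies over} $D'$ if $\psi(\widetilde Z)\subset D'$ for some lift $\widetilde Z$.
\end{defn}

Let $\mathcal{A}(r,q)$ be the set of $Z\in\mathcal{A}$ which lie over some $D'$ of complexity at most $(r,q)$ with $\codim_S Z<\codim_D D'$. The sets studied in \cite{U} are subsets
\[ \mathcal{A}^{\mathrm{iso}}_0(r,q)\subset\mathcal{A}_0(r,q)\subset\mathcal{A}(r,q). \]
The subscript $0$ requires the period map to be constant on $Z$, and ``iso'' requires in addition that $Z$ lie in no larger special subvariety other than $S$. For a set of subvarieties, $\#$ denotes the sum of the degrees of their closures in $\mathbb{P}$.

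\subsection{Complexity of Atypical Subvarieties}

Urbanik proves in \cite[Thm. 1.10]{U} that if $\bG^{\mathrm{ad}}$ is $\Q$-simple, then $\#\mathcal{A}^{\mathrm{iso}}_0(r,q)=O(q^{\ep})$ for each fixed $r$ and $\ep>0$. We replace $q^\ep$ by a power of $\log q$, remove the simplicity hypothesis, count all of $\mathcal{A}$, and allow $r$ to vary. Put
\[ n=\dim S,\qquad w=\operatorname{rank}\mathbb{V},\qquad g=\max(1,\dim\bG),\qquad \kappa=50\,g^3(n+w^2+g^2). \]

\begin{thm}
\label{main}
For every $(S,\mathbb{V},Q)$ as above there is a constant $C$ such that
\[ \#\mathcal{A}(r,q)\le C\,(r+\log q)^{\kappa}\qquad\text{for all } r,q\ge1 . \]
\end{thm}

The work \cite{U} was prompted by the following prediction \cite[Conjecture 1]{GM}, which we give in the form of \cite[Conj. 1.11]{U}. It is proved there when $\bG^{\mathrm{ad}}$ is $\Q$-simple.

\begin{conj}[Grimm-Monnee]
\label{GMconj}
If $\mathbb{V}$ has even weight and level at least three, then $\#\mathcal{A}_0(1,q)=O(q^\ep)$ for every $\ep>0$.
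\end{conj}

\begin{cor}
\label{GMcor}
Conjecture \ref{GMconj} is true. In fact $\#\mathcal{A}_0(1,q)=O((\log q)^\kappa)$ as $q\to\infty$, whatever the weight, the level and the group $\bG$.
\end{cor}

We deduce Theorem \ref{main} from a statement which is uniform over all subvarieties of $S$. For an irreducible subvariety $T\subset S$, let $\mathcal{O}_T(r,q)$ be the set of irreducible subvarieties $Z\subset T$ which lie over some $D'$ of complexity at most $(r,q)$ such that
\begin{equation}
\label{optimal}
\delta(Z'')>\dim D'-\dim Z\quad\text{for every irreducible subvariety } Z''\text{ with } Z\subsetneq Z''\subset T .
\end{equation}
For $D'=D_Z$, condition (\ref{optimal}) says that $Z$ is \emph{optimal} in $T$ in the sense of Habegger and Pila \cite{HP}.

\begin{thm}
\label{uniform}
There is a constant $C$, depending only on $S\subset\mathbb{P}$ and $(\mathbb{V},Q)$, such that for every irreducible subvariety $T\subset S$ and all $r,q\ge1$,
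\[ \#\mathcal{O}_T(r,q)\le C\,(\deg T+r+\log q)^{\kappa}. \]
\end{thm}

We do not prove Conjecture \ref{ZP}, which would replace the bound of Theorem \ref{main} by a constant. Our counting method cannot do better than a power of $\log q$ (see Remark \ref{limit}), and we have not tried to minimize $\kappa$.

\subsection{Method and Earlier Work}

The bound of \cite{U} comes from the Pila-Wilkie theorem \cite{PW}. A subpolynomial count in the same spirit, for subvarieties of the moduli space of abelian varieties, appears in recent work of Baldi, Binyamini, Daw and Urbanik \cite{BBDU}. Polylogarithmic counting theorems are known for restricted Pfaffian sets and for $\R_{\exp}$ \cite{BNZ}, but these do not cover general period maps. Binyamini's theorem for foliations \cite{Bin} does apply to periods. It needs a model over a number field and a compact piece of a leaf, and its bounds involve the distance to the locus of improper intersections. For sets definable in $\R_{\mathrm{an},\exp}$, Binyamini, Carmon and Novikov \cite[Thm. C]{BCN} cover the rational points by polylogarithmically many hypersurfaces of polylogarithmic degree. To iterate such a step one must control intersections with these hypersurfaces.

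We obtain this control from a polynomial B\'ezout estimate for periods, valid up to the boundary of $S$ (\S\ref{fibresec} and \S\ref{chartsec}). Its proof is topological, in the tradition of Khovanskii \cite{Kh} and Gabrielov-Khovanskii \cite{GK}. In \S\ref{countsec} we derive a counting theorem by the determinant method of Bombieri and Pila \cite{BP}, with the induction on dimension of \cite{PW}. In place of smooth parametrizations we bound the motion of osculating flags along gradient trajectories. This is related to the use of Frenet curvatures by Novikov and Yakovenko \cite{NY}, and of gradient trajectories by D'Acunto and Kurdyka \cite{DK}.

The passage from special subvarieties to rational points follows the outline of \cite{U}: slice by a linear space, bound heights in Siegel sets, and parametrize period subdomains by finitely many homogeneous spaces. The simplicity hypothesis is avoided by a computation with defects modelled on \cite{HP} and \cite{DR}.

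\section{Recollections}

Write $\check D=\bG(\C)\cdot h$ for the compact dual of $D$, a closed subvariety of a variety of flags in $V_\C$. Similarly a period subdomain $D'=\bM(\R)\cdot h$ has the compact dual $\check D'=\bM(\C)\cdot h$. The next statement is \cite[Prop. 2.5]{U}, and goes back to \cite[Thm. 4.14]{Voi}.

\begin{prop}
\label{types}
The pairs $(\bM,D')$ fall into finitely many $\bG(\R)$-conjugacy classes.
\end{prop}

Let $Z\subset S$ be irreducible with a chosen lift $\widetilde Z$. Let $\bH_Z$ be the identity component of the $\Q$-Zariski closure of the monodromy group of the smooth locus of $Z$.

\begin{thm}[{\cite{And}, \cite[III.A]{GGK}}]
\label{andre}
The group $\bH_Z$ is normal in $\bG_Z$, and $\psi(\widetilde Z)\subset\bH_Z(\R)\cdot h$ for every $h\in\psi(\widetilde Z)$.
\end{thm}

We use the Ax-Schanuel theorem of Bakker and Tsimerman in the following form. It is \cite[Thm. 1.1]{BT} applied to the smooth locus of $Z$.

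\begin{thm}[BT]
\label{AS}
Let $U$ be a connected locally closed complex submanifold of $\widetilde S$, contained in $\widetilde Z$, such that $u(U)$ is Zariski dense in $Z$. Let $h\in\psi(\widetilde Z)$. Then the Zariski closure of $(u,\psi)(U)$ in $S\times\check D$ has dimension at least $\dim U+\dim(\bH_Z(\C)\cdot h)$.
\end{thm}

A \emph{Siegel set} of positive definite forms on $V_\R$ is specified by a basis $v_1,\dots,v_w$ of $V_\Q$, which we may take inside $V$, and a constant $C$. It consists of the forms whose Gram-Schmidt basis $v_j^*=v_j+\sum_{i<j}c_{ij}v_i$ satisfies $|c_{ij}|\le C$ and $\|v_i^*\|\le C\|v_{i+1}^*\|$. We need the following result of Bakker, Klingler and Tsimerman \cite[Thm. 1.5 and \S4]{BKT}.

\begin{thm}[BKT]
\label{siegel}
Consider a polarized integral variation with unipotent monodromy on $(\Delta^*)^b\times\Delta^{n-b}$, where $\Delta$ is the unit disc. On any region of the universal cover where the $|z_i|$ are bounded away from $1$ and $\arg z_1,\dots,\arg z_b$ are bounded, the Hodge forms lie in finitely many Siegel sets.
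\end{thm}

Finally, suppose that the local monodromies are unipotent along the boundary of a smooth projective compactification with simple normal crossings. Then the flat bundle has a canonical algebraic extension with logarithmic poles \cite{Del}, and the Hodge bundles extend to algebraic subbundles of it \cite{Sch}. Near a point where the boundary is $z_1\cdots z_b=0$, the matrix expressing a basis of $V$ in a frame of the extension has the form
\begin{equation}
\label{nilp}
\Pi=\Psi(z)\exp\Big(\sum_{j\le b}N_j\log z_j\Big),
\end{equation}
where $\Psi$ is holomorphic and invertible and the $N_j$ are constant commuting nilpotent matrices.

\section{Proofs}

\subsection{Fibres of Almost Algebraic Maps}
\label{fibresec}

Let $s,e\ge1$. An \emph{$(s,e)$-manifold} of dimension $k$ is a set
\[ Y=\{f_1=\dots=f_{N-k}=0,\ \chi_1>0,\dots,\chi_s>0\}\subset\R^N, \]
where the $f_i$ and $\chi_i$ are polynomials of degree at most $e$ and the $\dd f_i$ are independent at each point of $Y$.

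\begin{prop}
\label{valency}
For each $k\ge0$ there is $\ep_k\in(0,1)$ with the following property. Let $Y\subset\R^N$ be an $(s,e)$-manifold of dimension $k$. Let $\omega$ be an $\R^k$-valued one-form whose coefficients are quotients of polynomials of degree at most $e$, with denominators nowhere zero on $Y$. Assume that $\omega:T_xY\to\R^k$ is bijective for all $x\in Y$. If $\pi:Y\to\R^k$ is a smooth map with
\begin{equation}
\label{close}
|\dd\pi(\xi)-\omega(\xi)|\le\ep_k|\omega(\xi)|\qquad\text{for all }\xi\in TY,
\end{equation}
then every fibre of $\pi$ has at most $C(N,s)\,e^N$ points.
\end{prop}

\begin{proof}
We induct on $k$. For $k=0$ this is B\'ezout's theorem, and we put $\ep_0=1/2$. Let $k\ge1$. Implied constants depend only on $N$ and $s$. By (\ref{close}) the map $\pi$ is a local diffeomorphism, and we use it to orient $Y$. Fix a finite subset $\Sigma$ of a fibre $\pi^{-1}(v_0)$. We will bound $|\Sigma|$ by a topological degree, and compute this degree on manifolds of smaller dimension.

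\medskip\noindent\textbf{Directions:}
Choose finite sets $A_1,\dots,A_k$ of unit vectors in $\R^k$ with positive first coordinate, such that any $k$ elements of $A_j$ are independent and $|A_j|>(k-1)|A_1|\cdots|A_{j-1}|$. By compactness there is $c\in(0,1)$ such that no linear hyperplane passes within distance $c$ of $k$ elements of the same $A_j$. These choices depend only on $k$. Put
\[ \theta=(c/2)^{k+1},\qquad \ep_k=\theta\,\ep_{k-1}. \]
A \emph{word} of length $j\ge0$ is a tuple $\alpha=(a_1,\dots,a_j)\in A_1\times\dots\times A_j$. We also write $\alpha$ for $a_1\wedge\dots\wedge a_j$. For a subspace $E\subset\R^k$, let $\phi_\alpha(E)=|\tau\wedge\alpha|$, where $\tau$ is a unit generator of $\det E$. Let $\lambda_\alpha$ be the orthogonal projection whose kernel is spanned by the letters of $\alpha$. Then:
\begin{itemize}
\item[(a)] $\phi_\alpha(E')\ge\phi_\alpha(E)$ whenever $E'\subset E$;
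\item[(b)] $|\lambda_\alpha\xi|\ge\phi_\alpha(E)|\xi|$ for $\xi\in E$;
\item[(c)] if $j\ge1$ and $\dim E=k-j$, there is $a\in A_j$ such that $\phi_{\alpha a}(E)\ge c\,\phi_\alpha(E)$ for all words $\alpha$ of length $j-1$.
\end{itemize}
Here (a) is Hadamard's inequality, and (b) follows by applying (a) to a line. For (c), if $\phi_\alpha(E)\neq0$ then $\phi_{\alpha a}(E)/\phi_\alpha(E)$ is the distance from $a$ to the hyperplane spanned by $E$ and $\alpha$. So each $\alpha$ excludes at most $k-1$ elements of $A_j$.

\medskip\noindent\textbf{Walls:}
We construct families $\mathcal{F}_0\subset\dots\subset\mathcal{F}_k$, each of $O(1)$ polynomials of degree $O(e)$, which are transverse on $Y$. By this we mean that for every subfamily $I$, the differentials of its members are independent on $TY$ along their common zero set $Y_I\subset Y$.

Let $\mathcal{F}_0$ consist of $F_0=\chi_1\cdots\chi_s-\eta(1+|x|^2)^{se}$. For small generic $\eta>0$, the set $Y^+=Y\cap\{F_0\ge0\}$ is a compact manifold with boundary that contains $\Sigma$ in its interior.

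Suppose $\mathcal{F}_{j-1}$ has been constructed, and let $I\subset\mathcal{F}_{j-1}$ have $j$ elements. For $x\in Y_I$ put $E_I(x)=\omega(T_xY_I)$, a subspace of dimension $k-j$. Taking minors and clearing denominators gives a generator $\tau_I(x)$ of $\det E_I(x)$ whose coordinates are polynomials of degree $O(e)$. For every such $I$, every word $\alpha$ of length $j-1$ and every $a\in A_j$, adjoin the polynomial
\[ F_{I,\alpha,a}=|\tau_I\wedge\alpha\wedge a|^2-c^2|\tau_I\wedge\alpha|^2+\eta_{I,\alpha,a}. \]
This defines $\mathcal{F}_j$. The constants $\eta_{I,\alpha,a}>0$ are chosen one at a time, using Sard's theorem to preserve transversality. As $|\tau_I|$ has a positive lower bound on $Y_I\cap Y^+$, we may take them so small that on this set
\begin{equation}
\label{propagate}
F_{I,\alpha,a}\ge0\ \text{ and }\ \phi_\alpha(E_I)\ge(c/2)^{j-1}\quad\Longrightarrow\quad\phi_{\alpha a}(E_I)\ge(c/2)^j .
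\end{equation}

\medskip\noindent\textbf{Chains:}
A \emph{face} of $\mathcal{F}_j$ is a non-empty subset of $Y^+$ of the form
\[ \{x\in Y_I:\ \pm F(x)\ge0\text{ for all }F\in\mathcal{F}_j\setminus I\}, \]
for some $I\subset\mathcal{F}_j$ and some choice of signs. By transversality it is a compact orientable manifold with corners, of codimension $|I|$. Integral combinations of oriented faces of $\mathcal{F}_j$ form a chain complex. Subdividing faces of $\mathcal{F}_{j-1}$ into faces of $\mathcal{F}_j$ commutes with $\partial$.

Let $\sigma\subset Y_I$ be a face of $\mathcal{F}_{j-1}$ of codimension $j=|I|$. For each piece of its subdivision, (c) applied at an interior point gives an $a\in A_j$ such that $F_{I,\alpha,a}\ge0$ on the piece for all $\alpha$. Label the piece with one such $a$. Let $R_a\sigma$ be the sum of the pieces labelled $a$, and extend $R_a$ linearly. Then $\sum_{a\in A_j}R_a$ is the subdivision map. Define
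\[ \sigma_\emptyset=Y^+,\qquad \sigma_{\alpha a}=R_a\,\partial\sigma_\alpha . \]
If $\alpha$ has length $j$, then $\sigma_\alpha$ is a combination, with coefficients $O(1)$, of $O(1)$ faces of $\mathcal{F}_j$ of codimension $j$. Each face occurring in $\sigma_{\alpha a}$ lies in the boundary of one occurring in $\sigma_\alpha$. So (a), (\ref{propagate}) and induction give
\begin{equation}
\label{robust}
\phi_\alpha(E_I)\ge(c/2)^j>\theta\quad\text{on each face }\sigma\subset Y_I,\ |I|=j,\text{ occurring in }\sigma_\alpha .
\end{equation}
Up to subdivision, we also have
\begin{equation}
\label{cancel}
\sum_{a_j\in A_j}\sigma_{a_1\dots a_j}=\partial\sigma_{a_1\dots a_{j-1}},\qquad\qquad \sum_{a_i\in A_i}\sigma_{a_1\dots a_j}=0\quad(i<j).
\end{equation}
The second identity follows from the first, linearity of the $R_a$, and $\partial\partial=0$.

\medskip\noindent\textbf{Counting:}
For a face $\sigma$ and a tuple $\beta=(b_1,\dots,b_l)$ of $l\le k+1$ elements of $\bigcup A_j$, consider the map
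\[ \sigma\times[0,\infty)^l\to\R^k,\qquad (x,\mu)\mapsto\pi(x)+\textstyle\sum\mu_ib_i . \]
It is proper, since the $b_i$ have positive first coordinate. Choose a common regular value $v$ of these finitely many maps, so close to $v_0$ that it has at least $|\Sigma|$ preimages in $Y^+$. When $\dim\sigma+l=k$, let $\langle\sigma,\beta\rangle$ be the signed number of preimages of $v$. This extends linearly to chains and is unchanged by subdivision. When $\dim\sigma+l=k+1$, the preimage of $v$ is a compact oriented one-manifold. Counting its boundary points gives
\begin{equation}
\label{stokes}
\langle\partial\sigma,\beta\rangle=\pm\sum_i(-1)^i\langle\sigma,\beta^{(i)}\rangle ,
\end{equation}
where $\beta^{(i)}$ omits $b_i$ and the sign depends only on $k$ and $l$.

Fix $a_0\in A_1$, and let $m_j=\sum_\alpha\langle\partial\sigma_\alpha,(a_0,\alpha)\rangle$, summed over words of length $j$. Then $m_k=0$, and $|m_0|=\langle Y^+,\emptyset\rangle\ge|\Sigma|$ by our choice of orientation. For $1\le j\le k$, expand $m_j$ by (\ref{stokes}). By (\ref{cancel}), the terms omitting $a_i$ with $1\le i<j$ sum to zero, and those omitting $a_j$ sum to $\pm m_{j-1}$. Hence $m_j=\pm m_{j-1}\pm\sum_\alpha\langle\sigma_\alpha,\alpha\rangle$, and so
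\[ |\Sigma|\le\sum_{\alpha\ne\emptyset}|\langle\sigma_\alpha,\alpha\rangle| . \]

Let $\alpha$ have length $j\ge1$, and let $\sigma\subset Y_I$ occur in $\sigma_\alpha$. By (\ref{robust}) the letters of $\alpha$ are independent, and $|\langle\sigma,\alpha\rangle|$ is at most the number of solutions of $\lambda_\alpha\pi=\lambda_\alpha v$ on
\[ Y'=\{x\in Y_I:\ |\tau_I\wedge\alpha|^2>\theta^2|\tau_I|^2\}. \]
This is an $(s+1,O(e))$-manifold of dimension $k-j$. By (b) we have $|\lambda_\alpha\omega(\xi)|\ge\theta|\omega(\xi)|$ for $\xi\in TY'$. Thus $\lambda_\alpha\omega$ is bijective on tangent spaces of $Y'$, and the pair $(\lambda_\alpha\pi,\lambda_\alpha\omega)$ satisfies (\ref{close}) with the constant $\ep_k/\theta\le\ep_{k-j}$. By induction there are $O(e^N)$ solutions.
\end{proof}

\subsection{A B\'ezout Estimate for Periods}
\label{chartsec}

We assume $n\ge1$, since the theorems are trivial for $n=0$. A \emph{chart} is a pair $(B,\mathcal{R})$ as follows. The set $B\subset\C^n$ is bounded and is defined by finitely many strict real polynomial inequalities. The ring $\mathcal{R}$ is a $\C$-algebra of holomorphic functions on $B$, stable under the $\partial/\partial z_i$, with a fixed finite set of generators that includes $z_1,\dots,z_n$. A function on $B\times\C^m$ has \emph{degree at most $e$} if it is a polynomial of degree at most $e$ in the generators, the coordinates $y_1,\dots,y_m$, and their complex conjugates. Differentiation raises degrees by $O(1)$.

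\begin{defn}
A chart is a \emph{B\'ezout chart of exponent $\nu$} if for each $m\ge0$, any $2(n+m)$ real-valued functions of degree at most $e$ have $O_m(e^{2(\nu+m)})$ non-degenerate common zeros in $B\times\C^m$.
\end{defn}

\begin{prop}
\label{charts}
There are finitely many B\'ezout charts $(B,\mathcal{R})$ of exponent $\nu=2n+1+w^2$, with locally biholomorphic maps $\iota:B\to\widetilde S$, such that the sets $u\iota(B)$ cover $S$ and:
\begin{itemize}
\item[(i)] the maps $u\iota:B\to\mathbb{P}$ and $\psi\iota:B\to\check D$ (in the Pl\"ucker-Segre embedding) are each given by a tuple of elements of $\mathcal{R}$ without common zeros;
\item[(ii)] the Hodge forms of the points of $\psi\iota(B)$ lie in finitely many Siegel sets.
\end{itemize}
\end{prop}

\begin{proof}
Take a finite \'etale cover of $S$ with unipotent local monodromies, and a smooth projective compactification of it with simple normal crossings boundary to which the map to $\mathbb{P}$ extends. By compactness it is enough to work near one point $x$ of this compactification. Choose local parameters $z_1,\dots,z_n$ in the algebraic local ring $\mathcal{O}_x$ such that the boundary is $z_1\cdots z_b=0$, with $b=0$ allowed. Choose an algebraic frame of the canonical extension. The matrix (\ref{nilp}) satisfies $\dd\Pi=\Theta\Pi$, where $\Theta$ is a matrix of algebraic logarithmic one-forms.

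We first adjust the frame. If $\Theta_j$ is the coefficient of $\dd z_j/z_j$ in $\Theta$, then
\[ \Theta_j\Psi-\Psi N_j=z_j\,\partial\Psi/\partial z_j\qquad(j\le b). \]
So the linear system $\Theta_jA-AN_j=z_jA_j$, in unknown matrices $A,A_1,\dots,A_b$, has an analytic solution with $A=\Psi$. Since $\mathcal{O}_x^{\mathrm{an}}$ is flat over $\mathcal{O}_x$, this solution is an $\mathcal{O}_x^{\mathrm{an}}$-linear combination of algebraic ones. Hence there is an algebraic solution with $A(x)=\Psi(x)$. After changing the frame by $A$ we have $\Psi(x)=1$ and $\Theta_j\equiv N_j$ modulo $z_j$. It follows that $[N_j,\Psi]$ is divisible by $z_j$.

Introduce variables $\ell_1,\dots,\ell_b$, write $\ell N=\sum\ell_jN_j$, and put
\[ \Phi(z,\ell)=\exp(-\ell N)\,\Psi(z)\exp(\ell N)=\sum_\mu\frac{(-\ell)^\mu}{\mu!}\,(\operatorname{ad}N)^\mu\,\Psi . \]
The sum is over multi-indices with all $\mu_j<2w$. Because the $N_j$ commute, $(\operatorname{ad}N)^\mu\Psi$ is divisible by $\prod_{\mu_j>0}z_j$. So as $\rho\to0$, the matrix $\Phi$ tends to $1$ uniformly on the region
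\begin{equation}
\label{region}
|z_i|<\rho\quad(i\le n),\qquad |z_j||\ell_j|^{2w}<\rho\quad(j\le b).
\end{equation}
Set $\vartheta_j=\dd\ell_j-\dd z_j/z_j$ and $\Xi=\exp(-\ell N)\Theta\exp(\ell N)-\sum N_j\dd\ell_j$. These forms are algebraic, and $\dd\Phi=\Xi\Phi+\Phi\sum N_j\vartheta_j$. For a variable $w\times w$ matrix $X$ we get
\begin{equation}
\label{firstint}
\dd(\Phi^{-1}X)=\Phi^{-1}(\dd X-\Xi X)-\sum\vartheta_jN_j\Phi^{-1}X .
\end{equation}
Restrict each of $z_1,\dots,z_b$ to one of the four open half-planes bounded by a coordinate axis, and choose a branch of $\log z_j$ there. For a constant $c>0$ define
\[ \pi=\big(\Phi^{-1}X-1,\ c(\ell_j-\log z_j)_{j\le b}\big),\qquad \omega=\big(\dd X-\Xi X,\ c(\vartheta_j)_{j\le b}\big). \]
Both take values in $\R^k$, where $k=2(w^2+b)$. By (\ref{firstint}), if $c$ is large and $\rho$ is small, then (\ref{close}) holds for all tangent vectors on the region given by (\ref{region}) and $\|X-1\|<1$. Here $\|\cdot\|$ is the Euclidean norm. We may also assume that $\|\Phi-1\|<1$ on (\ref{region}).

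By the local structure of \'etale maps, an affine neighbourhood of $x$ has the form $\{P=0,\ P_1\ne0\}\subset\C^{n+1}$, with coordinates $(z_0,z)$, with $x$ the origin and with $\partial P/\partial z_0$ invertible. We may assume that the frame, the coefficients of $\Theta$, and homogeneous coordinates without common zeros for the Hodge flag and for the map to $\mathbb{P}$, are all regular there. Choose $\rho_0$ small and then $\rho_1<\rho$ so small that $\{P=0,\ |z_0|<\rho_0\}$ is the graph of a function $z_0(z)$ over the polydisc of radius $\rho_1$, and that $|z_j||\log z_j|^{2w}<\rho$ for $|z_j|<\rho_1$.

Let $B$ be the part of this polydisc cut out by the chosen half-planes. Let $\Omega$ be the set of $(z_0,z,\ell,X)$ satisfying $P=0$, $|z_0|<\rho_0$, $z\in B$, (\ref{region}) and $\|X-1\|<1$. Then $\pi^{-1}(0)\subset\Omega$ is the graph of
\[ z\mapsto\big(z_0(z),\ \log z_1,\dots,\log z_b,\ \Phi(z,\log z)\big). \]
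Let $\mathcal{R}$ be generated by the coordinates of this graph and by $1/(P_1z_1\cdots z_b)$. It is stable under differentiation, because $\dd\Phi=\Xi\Phi$ on the graph. It contains the entries of $\Pi=\exp(\ell N)\Phi$, hence those of the adjugate of $\Pi$. The adjugate carries the Hodge flag in our frame to the Hodge flag in $V_\C$, so (i) holds for any lift $\iota$ of the map $B\to S$. Property (ii) is Theorem \ref{siegel}.

Finally, take $2(n+m)$ real functions $f_i$ of degree at most $e$ on $B\times\C^m$. After multiplication by $|P_1z_1\cdots z_b|^{2e}$, they are restrictions to the graph of real polynomials of degree $O(e)$. Let $Y$ be the set of common zeros of these polynomials in $\Omega\times\C^m$ at which $(\dd f,\omega)$ is injective on the tangent space of $\Omega\times\C^m$. This is an $(O(1),O(e))$-manifold of dimension $k$ in a real space of dimension at most $2(\nu+m)$. By (\ref{close}) we have $\ker\dd\pi=\ker\omega$, so the non-degenerate common zeros in $B\times\C^m$ correspond to the points of $Y\cap\pi^{-1}(0)$. Proposition \ref{valency} bounds their number.
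\end{proof}

\subsection{Counting Rational Points}
\label{countsec}

Fix a B\'ezout chart $(B,\mathcal{R})$ of exponent $\nu$, and integers $m\ge0$ and $g\ge1$. Implied constants in this subsection depend only on these data. A subset of $B\times\C^m$ is \emph{cut out in degree $e$} if it is the common zero set of some elements of $\mathcal{R}[y]$ of degree at most $e$. We use the same term for algebraic subsets of $\C^m$. An analytic germ in $B\times\C^m$ is \emph{vertical} if $z$ is constant on it.

\begin{defn}
A point $x$ of an analytic set $\mathcal{I}\subset B\times\C^m$ is \emph{rigid} if every irreducible non-vertical analytic germ $U\subset\mathcal{I}$ at $x$ has dimension smaller than that of the Zariski closure of its projection to $\C^m$.
\end{defn}

\begin{thm}
\label{count}
Let $L\ge1$ be an integer. Let $\mathcal{I}\subset B\times\C^m$ and $Y_0\subset\C^m$ be cut out in degree $L$, with $\dim Y_0\le g$. Consider the rigid points $(z,y)$ of $\mathcal{I}$ for which $y\in Y_0\cap\Q^m$ has logarithmic height at most $L$. On these points $z$ takes $O(L^{18g^3(g+\nu+m)})$ values.
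\end{thm}

We begin with four lemmas. The first lets us avoid singular sets.

\begin{lem}
\label{smoothing}
Let $\mathcal{J}$ be cut out in degree $e$, and let $\Sigma\subset\mathcal{J}$ be a finite set of points at which $\mathcal{J}$ has dimension at most $p\le n+m$. Then there are complex manifolds of dimension $p$, each cut out transversally by $n+m-p$ elements of $\mathcal{R}[y]$ of degree at most $e$, that pass arbitrarily close to all points of $\Sigma$ simultaneously.
\end{lem}

\begin{proof}
Choose $f_1,\dots,f_{n+m-p}$ successively as general linear combinations of the equations of $\mathcal{J}$. No germ of dimension greater than $p$ at a point of $\Sigma$ lies in $\mathcal{J}$, so each $f_i$ lowers the local dimension by one at every point of $\Sigma$. The map $f=(f_i)$ is therefore open near $\Sigma$. Take its fibres over small regular values.
\end{proof}

\begin{lem}
\label{vertical}
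If $\mathcal{J}$ is cut out in degree $e$, then there are $O(e^{2(\nu+m)})$ points $z\in B$ above which some germ of $\mathcal{J}$ has a vertical irreducible component.
\end{lem}

\begin{proof}
By Lemma \ref{smoothing} with $p=0$ and the B\'ezout property, any set cut out in degree $e$ has $O(e^{2(\nu+m)})$ isolated points. Now take finitely many $z$ above which there is a vertical local component of a given dimension $j$. Near a general point of such a component, $\mathcal{J}$ coincides with $\{z\}\times A_z$, where $A_z$ is an irreducible component of the algebraic set $\mathcal{J}_z\subset\C^m$. So $\{z\}\times A_z$ is an irreducible analytic component of $\mathcal{J}$, and the other components meet it in a proper analytic subset. Almost every affine subspace $\Lambda\subset\C^m$ of codimension $j$ meets each $A_z$ in a finite non-empty set avoiding this subset. Then $\mathcal{J}\cap(B\times\Lambda)$ has an isolated point above each of our $z$.
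\end{proof}

\begin{lem}
\label{paths}
Let $X=\{f_1=\dots=f_c=0,\ f_0\ne0\}\subset B\times\C^m$, where the $f_i$ are real functions of degree at most $e$ and $\dd f_1,\dots,\dd f_c$ are independent on $X$. Put $p=\dim_\R X$. Let $\gamma:X\to[-1,1]^M$ be an immersion whose coordinates are quotients of real functions of degree at most $e$, with denominators nowhere zero on $X$. Then for each finite $\Sigma\subset X$ there is a set $\Sigma_0\subset X$ with
\[ |\Sigma_0|=O\big(M^{3p/2}(Me)^{2(\nu+m)}\big) \]
such that every point of $\Sigma$ is joined to a point of $\Sigma_0$ by a piecewise smooth path in $X$ whose image under $\gamma$ has length at most $1/2$.
\end{lem}

\begin{proof}
Replacing $e$ by $Me$, we may give the $\gamma_i$ a common denominator. Equip $X$ with the metric $\sum\dd\gamma_i^2$, and put $\lambda=1/(4(n+m))$. Suppose $p\ge1$. We claim that there are $O(M^{3/2})$ hypersurfaces in $X$, each cut out transversally by one function of degree $O(e)$, such that every point of $\Sigma$ is joined to one of them by a path of length at most $\lambda$. Granting this, apply the claim again to the endpoints on each hypersurface, and so on, $p$ times in all. We reach $O(M^{3p/2})$ sets of dimension zero, each with $O(e^{2(\nu+m)})$ points, along paths of length at most $p\lambda\le1/2$.

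To prove the claim, note that $|\nabla\gamma_i|^2$ is a quotient of functions of degree $O(e)$, with denominator nowhere zero on $X$. Indeed, $\sum\dd\gamma_i^2+\sum_{j\ge1}\dd f_j^2$ is positive definite on the ambient tangent space along $X$. For the dual form, $|\nabla\gamma_i|^2$ is the Gram determinant of $(\dd f_1,\dots,\dd f_c,\dd\gamma_i)$ divided by that of $(\dd f_1,\dots,\dd f_c)$. We take the following level sets, always at regular values:
\begin{itemize}
\item[(1)] $\chi=\eta$, where $\chi$ runs over $f_0^2$, $1/(1+|y|^2)$ and the polynomials defining $B$, and $\eta>0$ is smaller than all values of these functions on $\Sigma$;
\item[(2)] $|\nabla\gamma_i|^2=\eta'$ for each $i$, where $1/(4M)<\eta'<1/M$;
\item[(3)] $\gamma_i=a$ for each $i$, where $a$ runs over $O(\sqrt M)$ numbers that meet every subinterval of $[-2,2]$ of length $\lambda/(2\sqrt M)$.
\end{itemize}
Since $\sum_i|\nabla\gamma_i|^2=p$, at each point of $\Sigma$ some $i$ has $|\nabla\gamma_i|^2\ge1/M$. Follow $\nabla\gamma_i$ at unit speed. Until it meets a hypersurface of type (1) or (2), the path stays in a compact subset of $X$, and $\gamma_i$ grows at rate at least $1/(2\sqrt M)$. So it meets one of our hypersurfaces by time $\lambda$.
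\end{proof}

\begin{lem}
\label{flags}
Let $E_0(s)\subset\dots\subset E_R(s)$, for $0\le s\le1$, be a piecewise smooth path of flags in a Hermitian space. Assume that derivatives of sections of $E_{j-1}$ lie in $E_j$, and that the orthogonal projections $\mathsf{p}_j$ onto $E_j$ satisfy $\int\|\mathsf{p}_j'\|\le1/2$. Then every unit vector $v\in E_0(0)$ is within $2^{-R}$ of $E_R(1)$.
\end{lem}

\begin{proof}
The operator $\mathsf{p}_j'$ is self-adjoint. Differentiating $\mathsf{p}_j^2=\mathsf{p}_j$ shows that it maps $E_j$ into $E_j^\perp$ and $E_j^\perp$ into $E_j$. Differentiating $\mathsf{p}_j\xi=\xi$ for a section $\xi$ of $E_{j-1}$ shows that it kills $E_{j-1}$. Put $v_j=\mathsf{p}_jv$ and $a_j=|v-v_j|$. Then
\[ (a_j^2)'=-\langle\mathsf{p}_j'v,v\rangle=-2\operatorname{Re}\langle\mathsf{p}_j'(v_j-v_{j-1}),v-v_j\rangle\le2\|\mathsf{p}_j'\|\,a_{j-1}a_j . \]
As $a_j(0)=0$, this gives $\sup a_j\le\frac12\sup a_{j-1}$. Finally $a_0\le1$.
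\end{proof}

From now on let $d=2\,g!\,(9L)^g$. The next proposition is the inductive step. It matters that the degree $d$ is the same in its hypothesis and its conclusion.

\begin{prop}
\label{step}
Let $1\le k\le\min(g,m)$, and let $\mathcal{J}$ be cut out in degree $d$. Let $\Sigma\subset\mathcal{J}$ be a finite set of points $(z,y)$ at which $\mathcal{J}$ has dimension less than $k$, with $y$ rational of logarithmic height at most $L$. Then these $y$ lie in $O(L^{16g^2(g+\nu+m)})$ algebraic sets of dimension less than $k$, each cut out in degree $d$.
\end{prop}

\begin{proof}
Put $p=k-1$, $R=8dL$, $K=\binom{d+k}{k}$ and $K'=\binom{R+p}{p}$. Then
\[ K'\le(9dL)^{k-1}\le d^k/(2\,k!)\le K/2 . \]
For each set $I$ of $k$ coordinates of $\C^m$, let $v_I\in\C^K$ be the vector of all monomials of degree at most $d$ in those coordinates.

Lemma \ref{smoothing} gives a complex manifold $X$ of dimension $p$ with a point $x'$ close to each $x\in\Sigma$. Choose linear forms $\zeta_1,\dots,\zeta_p$ in $(z,y)$ that are local coordinates on $X$ at every $x'$. Let $J$ be the Jacobian determinant of $\zeta$ together with the equations of $X$, and remove the locus $J=0$ from $X$. Define
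\[ \hat v_I=\big(v_I,\ (\eta\,\zeta^\beta)_{|\beta|\le R}\big):X\to\C^{K+K'} . \]
Taking the $x'$ close enough to the $x$, and then $\eta>0$ small enough, we ensure that the unit vectors in the directions of $\hat v_I(x')$ and $(v_I(x),0)$ differ by at most $2^{-R}$.

For $j\le R$, let $E_{I,j}$ be spanned by the derivatives $\partial_\zeta^\beta\hat v_I$ with $|\beta|\le j$. Because of the added coordinates, these derivatives are linearly independent at every point of $X$. Let $\gamma:X\to[-1,1]^M$ list the real and imaginary parts of the entries of the orthogonal projections onto all the $E_{I,j}$. It is an immersion, since the $\zeta_i$ are ratios of coordinates of $\hat v_I$. We have $M=O(RK^2)=O(L^{4g^2})$.

The vector fields $J\,\partial/\partial\zeta_i$ have coefficients of degree $O(d)$, so the entries of $J^{2R}\partial_\zeta^\beta\hat v_I$ have degree $O(Rd)$. The projection onto the column space of an injective matrix $A$ is $A(A^*A)^{-1}A^*$. Hence the coordinates of $\gamma$ are quotients of functions of degree $O(KRd)=O(L^{4g^2})$. Since $\dim_\R X<2g$, Lemma \ref{paths} applied to the points $x'$ gives a set $\Sigma_0$ of size
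\[ O\big(L^{12g^3+16g^2(\nu+m)}\big). \]

Fix $x_0\in\Sigma_0$, and consider those $x\in\Sigma$ for which $x'$ is joined to $x_0$. By Lemma \ref{flags}, all the vectors $v_I(x)/|v_I(x)|$ are within $2^{1-R}$ of the projection of $E_{I,R}(x_0)$ to $\C^K$. This subspace has dimension at most $K/2$. Use a unitary basis adapted to it and apply Hadamard's inequality to the rows. We find that any $K$ of these unit vectors have determinant at most $(2^{1-R}K)^{K/2}$ in absolute value.

On the other hand, each $v_I(x)$ is proportional to a non-zero integer vector of norm at most $\sqrt K\exp(dL)$. Since $K\le4^d$, the determinant of any $K$ of these integer vectors is at most
\[ \big(2^{1-R}K^2\exp(2dL)\big)^{K/2}<1 \]
in absolute value, so it is zero. Thus some non-zero polynomial $P_I$ of degree at most $d$ in the coordinates $I$ vanishes at all our points $x$. The common zero set of the $P_I$, as $I$ varies, has dimension less than $k$. We obtain one such set for each $x_0$.
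\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
Let $\Sigma$ be a finite set of points as in the statement, with distinct $z$-coordinates. Suppose that $Y\subset\C^m$ is cut out in degree $d$ and has dimension $k\le g$, and put $\mathcal{J}=\mathcal{I}\cap(B\times Y)$. By Lemma \ref{vertical}, the germ of $\mathcal{J}$ has a vertical component at only $O(L^{2g(\nu+m)})$ points of $\Sigma$. At the other points of $\Sigma\cap\mathcal{J}$, rigidity shows that $\mathcal{J}$ has dimension less than $k$. If $k=0$ there are no such points. If $k\ge1$, Proposition \ref{step} covers their $y$-coordinates by sets of the same kind as $Y$ and of smaller dimension.

Starting from $Y_0$, this process ends after at most $g$ rounds. It produces $O(L^{16g^3(g+\nu+m)})$ sets $Y$, each of which accounts for $O(L^{2g(\nu+m)})$ points of $\Sigma$.
\end{proof}

\begin{rem}
\label{limit}
A positive power of $L$ is needed in Theorem \ref{count}. Take $\mathcal{R}=\C[z^{\pm1},\log z]$ on a small right half-disc, and $\mathcal{I}=\{y_1=z,\ y_2\log2=\log z\}$. The projection of this curve is Zariski dense in $\C^2$, so every point is rigid, and each $z=2^{-j}$ gives a rational $y$.
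\end{rem}

\subsection{Parameters for Period Subdomains}

We record a period subdomain $D'=\bM(\R)\cdot h$ by the Lie algebra $\mathfrak{m}$ of $\bM$. This is a rational point of a Grassmannian $\operatorname{Gr}$ of subspaces of $\mathfrak{g}=\operatorname{Lie}\bG$. Fix a basis of $\mathfrak{g}$ inside $\operatorname{End}(V)$. Then $\operatorname{Gr}$ is covered by finitely many standard affine spaces $\C^m$ with $m\le g^2/4$.

The next lemma rests on a version of \cite[Lem. 2.2]{U} that keeps track of the order of the tensor.

\begin{lem}
\label{height}
Suppose that $D'$ has complexity at most $(r,q)$ and meets $\psi\iota(B)$ for one of the charts of Proposition \ref{charts}. Then $\mathfrak{m}$ has logarithmic height $O(r+\log q)$ in any standard affine space containing it.
\end{lem}

\begin{proof}
Let $h\in D'\cap\psi\iota(B)$. Its Hodge form lies in one of finitely many Siegel sets, with bases $v_i$ and $v_i^*$ as in \S2. There is a constant $C$ with $\|v_i\|\le C\|v_j^*\|$ for $i\le j$. Let $t=\sum t_a$ be a tensor as in the definition of complexity. Each $t_a\in V^{\otimes a}$ is fixed by $h(i)$. So its Hodge inner product with any $t'$ is $Q(t_a,t')$, and $\|t_a\|^2\le q$.

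Write $t_a=\sum c_Iv_I^*$ in the orthogonal tensor basis. If $c_I\ne0$, then $t_a$ is not orthogonal to $v_I^*$, hence not orthogonal to some $v_J$ with $J\le I$ entrywise. Since $Q(t_a,v_J)$ is an integer,
\[ 1\le\sqrt q\,\|v_J\|\le\sqrt q\,C^a\|v_I^*\| . \]
Together with $|c_I|\|v_I^*\|\le\sqrt q$, this gives $|c_I|\le C^aq$. The $v_i^*$ have bounded coordinates in a fixed basis of $V$. Therefore the map $X\mapsto Xt$ on $\mathfrak{g}$ is given by an integer matrix with at most $g$ columns and entries at most $C_1^rq$ in absolute value. Its kernel is $\mathfrak{m}$, whose Pl\"ucker coordinates are, up to sign, minors of this matrix.
\end{proof}

Let $\mathcal{C}\subset\operatorname{Gr}$ be the $\bG(\C)$-orbit of $\mathfrak{m}$. Let $\mathcal{E}\subset\check D\times\operatorname{Gr}$ be the Zariski closure of the $\bG(\C)$-orbit of $(h,\mathfrak{m})$, for any $h\in D'$. By Proposition \ref{types}, only finitely many pairs $(\mathcal{C},\mathcal{E})$ occur.

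\begin{lem}
\label{incidence}
Near any $h\in D'$, the fibre of $\mathcal{E}$ above $\mathfrak{m}$ coincides with $\check D'$.
\end{lem}

\begin{proof}
Let $\mathbf{N}$ be the normalizer of $\bM$ in $\bG$. As $\bM$ is connected and reductive, $\mathbf{N}^\circ$ lies in the product of $\bM$ and its centralizer. The centralizer fixes $h$, so $\mathbf{N}^\circ(\C)\cdot h=\check D'$. Hence $\mathbf{N}(\C)\cdot h$ is a finite disjoint union of translates of $\check D'$, and is closed. The orbit of $(h,\mathfrak{m})$ is the homogeneous bundle over $\mathcal{C}=\bG(\C)/\mathbf{N}(\C)$ with this fibre, so it is already closed in $\check D\times\mathcal{C}$.
\end{proof}

\subsection{Proof of Theorem \ref{uniform}}

It is enough to bound $\#\mathcal{F}$ for a finite set $\mathcal{F}\subset\mathcal{O}_T(r,q)$ whose members all have the same dimension $j$. Let $\mathcal{Z}$ consist of the members of $\mathcal{F}$ and the irreducible components of the intersections of $T$ with special subvarieties. This family is countable, so a very general linear subspace $\Lambda\subset\mathbb{P}$ of codimension $j$ has the following properties:
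\begin{itemize}
\item[($\Lambda$1)] it meets each $Z\in\mathcal{F}$ in exactly $\deg Z$ points;
\item[($\Lambda$2)] for $Z_1,Z_2\in\mathcal{Z}$, possibly equal, $Z_1\cap Z_2\cap\Lambda$ is empty or has dimension at most $\dim(Z_1\cap Z_2)-j$.
\end{itemize}
In particular the sets $Z\cap\Lambda$ with $Z\in\mathcal{F}$ are disjoint, and their union has $\#\mathcal{F}$ points.

Let $s\in Z\cap\Lambda$ be one of these points. Write $s=u\iota(z)$ using a chart from Proposition \ref{charts}. Choose $D'$ for $Z$ as in (\ref{optimal}). Translating $D'$ by monodromy does not change its complexity, so we may assume that $h=\psi\iota(z)$ lies in $D'$. Let $y\in\C^m$ be the coordinates of $\mathfrak{m}$ in a standard affine space. There are only finitely many possibilities for the chart, the affine space and $(\mathcal{C},\mathcal{E})$, so we may count the points $s$ for which these are fixed. Put
\[ Y_0=\overline{\mathcal{C}}\cap\C^m,\qquad \mathcal{I}=\{(z',y')\in B\times\C^m:\ u\iota(z')\in T\cap\Lambda,\ (\psi\iota(z'),y')\in\mathcal{E}\}. \]
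Then $(z,y)\in\mathcal{I}$ and $\dim Y_0\le g$. The closure of $T$ is the zero set of forms of degree at most $\deg T$. By Proposition \ref{charts}(i) and Lemma \ref{height}, the degree and height conditions of Theorem \ref{count} therefore hold for some $L=O(\deg T+r+\log q)$.

\begin{quote}
\textbf{Claim:} The point $(z,y)$ is rigid in $\mathcal{I}$.
\end{quote}

Given the claim, Theorem \ref{count} bounds the number of $z$, and hence the number of $s$. This proves the theorem, because
\[ 18g^3(g+\nu+m)\le18g^3\big(2n+w^2+\tfrac94g^2\big)\le\kappa . \]

Suppose the claim is false. Then there is an irreducible non-vertical germ $U\subset\mathcal{I}$ at $(z,y)$ with $\dim U\ge\dim Y$, where $Y$ is the Zariski closure of its projection to $\C^m$. We use a small irreducible representative of $U$. Let $Z'$ be the Zariski closure of its image in $S$. Then $Z'$ is irreducible of positive dimension, and $s\in Z'\subset T\cap\Lambda$. Choose a lift $\widetilde Z'$ containing the image of $U$ in $\widetilde S$, and write $\bH=\bH_{Z'}$ and $\mathfrak{h}=\operatorname{Lie}\bH$.

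For a subalgebra $\mathfrak{a}\subset\mathfrak{g}$ stable under $h(\mathbb{U})$, let $\mathfrak{a}^-$ be the sum of its Hodge components of type $(p,-p)$ with $p<0$. Under the identification $T_h\check D=\mathfrak{g}^-$, this is the tangent space to the orbit of the corresponding complex group. Put $i=\dim(\mathfrak{h}^-\cap\mathfrak{m}^-)$.

By Theorem \ref{andre}, the group $\bM_h\subset\bG_{Z'}$ normalizes $\bH$, and every Hodge structure in $\psi(\widetilde Z')$ factors on $\mathbb{U}$ through the $\Q$-group $\bH\bM_h$. So $\bG_{Z'}=\bH\bM_h$. As $\bM_h\subset\bM$, we obtain
\begin{equation}
\label{first}
\dim D_{Z'}\le\dim(\mathfrak{h}^-+\mathfrak{m}^-)=\dim\mathfrak{h}^-+\dim D'-i .
\end{equation}

Let $W\subset S\times\check D\times\C^m$ and $W_1\subset S\times\check D$ be the Zariski closures of the images of $U$. Both are irreducible. Choose a small open piece of the smooth locus of $U$ that submerses onto a connected submanifold $U_1\subset\widetilde S$, and along which $W\to W_1$ has its generic fibre dimension. Then $\dim W-\dim W_1\ge\dim U-\dim U_1$. Passing to this piece changes no Zariski closure, so Theorem \ref{AS} gives $\dim W_1\ge\dim U_1+\dim\mathfrak{h}^-$. Therefore
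\[ \dim W\ge\dim U+\dim\mathfrak{h}^-\ge\dim Y+\dim\mathfrak{h}^- . \]
It follows that the fibre of $W\to Y$ has dimension at least $\dim\mathfrak{h}^-$ at the point $(s,h,y)$. By Theorem \ref{andre} and Lemma \ref{incidence}, near that point the fibre lies in
\[ Z'\times\big((\bH(\C)\cdot h)\cap\check D'\big)\times\{y\} . \]
Comparing tangent spaces shows that the middle factor has dimension at most $i$ at $h$. Thus $\dim\mathfrak{h}^-\le\dim Z'+i$, and (\ref{first}) yields
\begin{equation}
\label{second}
\delta(Z')\le\dim D' .
\end{equation}

Finally, take a special subvariety containing $Z'$ with the same Hodge datum. Let $Z''\in\mathcal{Z}$ be a component of its intersection with $T$ that contains $Z'$, so that $\dim D_{Z''}=\dim D_{Z'}$. Since $s\in Z\cap Z''\cap\Lambda$, property ($\Lambda$2) gives $Z\subset Z''$. Since $Z'\subset Z''\cap\Lambda$, it also gives $\dim Z''\ge\dim Z'+j>j$. Hence $Z\subsetneq Z''\subset T$, and by (\ref{second})
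\[ \delta(Z'')\le\delta(Z')-j\le\dim D'-\dim Z . \]
This contradicts (\ref{optimal}). The claim follows, and with it the theorem. \qed

\subsection{Application to Theorem \ref{main} and Conjecture \ref{GMconj}}

\begin{lem}
We have $\mathcal{A}(r,q)\subset\mathcal{O}_S(r,q)$.
\end{lem}

\begin{proof}
Let $Z\in\mathcal{A}(r,q)$. It lies over some $D'$ of complexity at most $(r,q)$ with $\dim D'-\dim Z<\delta(S)$. If (\ref{optimal}) failed, some irreducible $Z''\supsetneq Z$ would have $\delta(Z'')<\delta(S)$. A special subvariety containing $Z''$ with the same Hodge datum has defect at most $\delta(Z'')$, so it is atypical. This contradicts the maximality of $Z$.
\end{proof}

Theorem \ref{main} now follows from Theorem \ref{uniform} with $T=S$. Corollary \ref{GMcor} is the case $r=1$, since $\mathcal{A}_0(1,q)\subset\mathcal{A}(1,q)$.

\end{document}
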